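# Sharp conditions for testing in high dimensional Poisson models with measurement error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of linear hypotheses in Poisson regression when the $p$ covariates are observed with Gaussian noise. Jiang, Zhou, Liu and Ma (2023) obtained chi-square tests for models of size at most of order $(n/\log p)^{1/4}$, with all nonzero nuisance coefficients at least of order $(\log p/n)^{1/4}$. We show that what matters is only the number $w$ of nonzero nuisance coefficients below a constant multiple of $(\log p/n)^{1/2}$. For a fixed number of restrictions, a polynomial-time Wald test has asymptotically exact level and root-$n$ local power whenever $w\log p=o(n^{1/2})$. The other coefficients may number up to order $n/\log p$, and the inverse information matrix need not be sparse. When $w=0$, the support is recovered exactly and the test has oracle power. A lower bound shows that both thresholds are sharp when $p\ge n^{1+\delta}$.

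## 1. Introduction

Counts are often regressed on many imperfectly measured covariates, as when a cognitive score is related to brain images. A standard model is
$$
Y\mid X\sim{\rm Poisson}(e^{\beta^TX}),\qquad W=X+U,\qquad U\sim N(0,\Omega),\tag{1}
$$
where only $(W,Y)$ is observed. The goal is to test a linear hypothesis on $m$ coordinates of $\beta\in\mathbb R^p$, when $k$ of the remaining, or nuisance, coordinates are nonzero.

Jiang, Zhou, Liu and Ma (2023), hereafter JZLM, built Wald and score tests from a nonconvex penalized estimator. Their Theorems 5 and 6 give noncentral chi-square limits when
$$
m+k\lesssim(n/\log p)^{1/4},\qquad \text{every nonzero nuisance coefficient is }\gtrsim(\log p/n)^{1/4}.\tag{2}
$$
There are three obstacles to going further.

1. Small coefficients cannot be selected. The usual remedy fits a projection direction on the same sample as the score. It relies on the score being centered given the observed design, which fails under (1).
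2. Even on the true support, plug-in estimation can have bias of order $(m+k)/n$. This matters once $m+k$ reaches $n^{1/2}$.
3. The exponential link makes the score heavy tailed.

Call a nonzero nuisance coefficient *weak* if it is smaller in magnitude than $C_0(\log p/n)^{1/2}$, and let $w$ bound the number of weak coefficients. Our contributions are as follows.

First, we estimate a contrast with error $O_p(n^{-1/2}+w\log p/n)$, and obtain a chi-square test when $w\log p=o(n^{1/2})$. We make no sparsity assumption on the other coefficients: a bound on $\|\beta\|_2$ already limits their number to order $n/\log p$, and this whole range is covered. In particular, no signal condition is needed when $k\log p=o(n^{1/2})$.

Second, when $w=0$ we recover the support and attain the power function of JZLM. Thus both exponents in (2) improve, from $1/4$ to $1$ and from $1/4$ to $1/2$.

Third, we prove a matching lower bound.

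Section 2 reviews related work, Section 3 describes the procedure, Section 4 states the theory, and Section 5 concludes. Appendix A proves the theorems, using lemmas from Appendix B.

## 2. Related Works and Notations

For linear models with noisy covariates, Belloni, Chernozhukov and Kaul (2017) and Li, Li and Ma (2021) use orthogonal scores with a sparse projection direction. For noise-free Poisson regression, Rakshit and Guo (2024) need no such sparsity, but assume a bounded linear predictor and $k\log p\,(\log n)^{3/2}=o(n^{1/2})$. In noise-free linear regression, Cai and Guo (2017) identified the barrier $k\log p\asymp n^{1/2}$, and Li (2020) showed that strong signals relax the sample size requirement. Our lower bound adapts the mixture argument of Cai and Guo.

Without sparsity, Lin et al. (2024) show that plug-in $Z$-estimators can fail in dimension $n^{1/2}$, and that the jackknife nearly reaches $n^{2/3}$. Estimating higher order Taylor terms from independent observations is an established idea; see Robins et al. (2008), Koltchinskii and Li (2023), and Chang and Kuchibhotla (2026). Bonhomme et al. (2026) organize such corrections by rooted trees. We need a version with exponential deviation bounds under heavy tails, so that one sample can be reused over many supports.

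Our selection step follows the forward–backward pattern of Needell and Tropp (2009) and Zhang (2011). For recovery at the optimal signal strength in linear models, see Chen et al. (2026). The corrected score is due to Stefanski (1989) and Nakamura (1990), and its complex form to Novick and Stefanski (2002).

### Notations

Put $\ell=\log(p\vee n)$ and $\lambda=(\ell/n)^{1/2}$. We write $\|\cdot\|$ for the Euclidean or operator norm. For an index set $A$, $x_A=P_Ax$ is the coordinate projection onto $\mathbb R^A\subset\mathbb R^p$, and $\|x\|_{(q)}=\max_{|B|\le q}\|x_B\|$. The map $\Pi_K$ projects onto the ball of radius $K$, and ${\rm soft}_\delta$ is coordinatewise soft thresholding. Constants $C,c>0$ depend only on the $K$ of Condition (C1). Throughout, $n$ is large. Limits hold along every sequence of models satisfying the stated conditions, hence uniformly.

## 3. Model, Estimation and Test Statistic

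### 3.1 Problem formulation

We observe $n$ independent copies of $(W,Y)$ from (1). The noise $U$ is independent of $(X,Y)$, and $\Omega$ is known. We test $H_0:\mathbf C\beta=\theta_0$, where the $r\times p$ matrix $\mathbf C$ vanishes outside a set $\mathcal M$ of $m$ columns. Without loss of generality its rows are orthonormal. Write
$$\Delta=\mathbf C\beta-\theta_0,\qquad A^*=\mathcal M\cup{\rm supp}(\beta),\qquad s=|A^*|=m+k.$$

The population loss $L(b)=Ee^{b^TX}-b^TE(YX)$ is convex and minimized at $\beta$. Let $g$ and $Q$ be its gradient and Hessian, and let $b_A$ minimize it over $\mathbb R^A$. The corrected score
$$\psi(b)=e^{b^TW-b^T\Omega b/2}(W-\Omega b)-YW$$
has mean $g(b)$; denote its covariance by $\Sigma(b)$. The oracle variance of JZLM is $\Psi=\mathbf CQ_*^{-1}\Sigma(\beta)Q_*^{-1}\mathbf C^T$, where $Q_*^{-1}$ is the inverse of the $A^*\times A^*$ block of $Q(\beta)$, padded with zeros.

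By Lemma B.1, the eigenvalues of $Q(b)$ lie in a fixed interval $[\kappa_0,\kappa_1]$ when $\|b\|\le K+2$. On this ball,
$$F(b)=b-g(b)/\kappa_1$$
is therefore a contraction with factor $\rho=1-\kappa_0/\kappa_1\in(0,1)$ and fixed point $\beta$. Put $\rho_1=(1+\rho)/2$ and $z=\rho_1^{-1/4}>1$.

### 3.2 General estimation strategy

**Truncated averages.** At a point $b$ we have $g(b+h)=\sum_{j\ge0}D_j[h,\dots,h]$, where
$$D_0=g(b),\qquad D_j[h_1,\dots,h_j]=\frac1{j!}E\Big\{e^{b^TX}X\prod_{l=1}^jh_l^TX\Big\}\quad(j\ge1).$$
For each observation draw an independent $U'\sim N(0,\Omega)$ and set $Z=W+\mathrm iU'$. Then $E(YZ)=E(YX)$, and $Ee^{b^TZ}=Ee^{b^TX}$ for all $b$. Differentiating shows that, for unit arguments, each $D_j$ equals ${\rm Re}\,E(\omega Z)$ with
$$\omega=e^{b^TZ}-Y\quad(j=0),\qquad \omega=e^{b^TZ}\prod_l(h_l^TZ)/j!\quad(j\ge1).$$
For $jD_j$ we use the multiplier $j\omega$. On a block of $\nu$ observations, the estimate at *level* $t$ is
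$$
\hat\mu=\nu^{-1}\sum_i{\rm Re}\big[\omega_iZ_i\,1\{|\omega_i|\le(\nu/t)^{1/4}\}\big].\tag{3}
$$
Arguments of other lengths are normalized, and the result is rescaled.

**Geometric iteration.** Given $n'$ observations and a level $t$, let $i^*$ be the largest integer with $(1-\rho)\rho^{i^*}n'\ge2t$. Start at $x_0=0$. Step $i\le i^*$ evaluates (3) on a fresh block of $\lfloor(1-\rho)\rho^{i^*-i}n'\rfloor$ observations. Put $\delta_i=C\rho^{(i-i^*)/2}(t/n')^{1/2}$. The *pilot* $\tilde\beta$ is the last iterate of
$$x_i=\Pi_K\,{\rm soft}_{2\delta_i}\hat F(x_{i-1}),$$
run at level $\ell$ with $n'\asymp n$.

**Tree expansions.** Fix $A$ and a starting point $b\in\mathbb R^A$. Let $F_j=1\{j=1\}{\rm Id}-D_j/\kappa_1$. A rooted ordered tree $T$ is a root with an ordered list of $j\ge0$ subtrees $T_1,\dots,T_j$; write $|T|$ for its number of nodes. Given root maps $R_j$, define
$$
h_T=P_AF_j[h_{T_1},\dots,h_{T_j}],\qquad R_T=R_j[h_{T_1},\dots,h_{T_j}],\qquad R^{(N)}=\sum_{|T|=N}R_T.
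$$
We use three choices, involving given vectors $f,\gamma,u$. Lemma B.3 verifies the sums.

| | $R_j$ | $\sum_NR^{(N)}$ |
|---|---|---|
| (R1) | $F_j$ | $F(b_A)-b$ |
| (R2) | $(j+1)F_{j+1}[f,\cdot]$ | $\nabla F(b_A)f$ |
| (R3) | $1\{j=1\}\gamma^T-u^TD_j$ | $\gamma^T(b_A-b)-u^Tg(b_A)$ |

To estimate $R_T$ at level $t$, assign $N=|T|$ disjoint blocks to its nodes and work from the leaves to the root. Each node applies (3), at level $t+N$, to the estimated values of its children. Summing over trees gives $\hat R^{(N)}$.

With $n'\asymp n$ observations we use $I=\lceil\log_z(n/t)\rceil$ blocks, the $i$th of size $\lfloor n'(i^{-2}+I^{-1})/3\rfloor$. Unless stated otherwise, $\hat R^{(N)}$ uses blocks $1,\dots,N$.

### 3.3 Estimation of the contrast

The procedure takes $K$ and $w$ as inputs, but not $k$. The constants $J,C_*,c_*$ are fixed in Appendix A. Put
$$a=C_*\lambda,\qquad \bar s=\lfloor c_*n/\ell\rfloor,\qquad n_0=\lfloor n/(\log n)^{1/2}\rfloor.$$
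If $w\ge1$, Step 1 uses one third of the sample, Steps 2 and 3 share another third, and Step 4 uses the last. If $w=0$, Step 1 uses the whole sample, which is then divided again among Steps 2–4.

**Step 1 (selection).** Compute $\tilde\beta$ on half of the data for this step. Let $\mathcal T(x)=\mathcal M\cup\{j:|x_j|>a/2\}$, and start from $A=\mathcal T(\tilde\beta)$ and $q=\bar s$. Repeat the following stage $\lceil\log_4\bar s\rceil+1$ times.

- Replace $q$ by $\lceil q/4\rceil+w$. For any set $A$, let $\hat F(A)=\tilde\beta_A+\sum_{N\le I}\hat R^{(N)}$. Here (R1) is started at $\tilde\beta_A$ and estimated on the other half at level $(J+1)q\ell$.
- Repeat $J$ times: add to $A$ the $q$ indices outside $A$ with the largest $|\hat F_j(A)|$, or all of them if fewer remain.
- Replace $A$ by $\mathcal T\{P_A\hat F(A)\}$.

Call the output $\hat A$, and take $A=\hat A$ below.

**Step 2 (refit).** Run the geometric iteration $x_i=\Pi_KP_A\hat F(x_{i-1})$ on $n_0$ observations at level $t_0=|A|+\log n$. Its output $b$ is the starting point for Steps 3 and 4.

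**Step 3 (directions).** For each row $\gamma^T$ of $\mathbf C$ we compute a vector $u$. These vectors are the columns of a matrix $\Gamma$.

If $w=0$, run the geometric iteration $x_i=\Pi_{1/\kappa_0}P_A(\hat F_1x_{i-1}+\gamma/\kappa_1)$ on $n_0$ further observations at level $t_0$, and let $u$ be its output.

If $w\ge1$, work at level $\ell$ and set $f_1=\gamma$. For $i+N\le I$, estimate the order $N$ term of (R2) with $f=f_i$ on blocks $i,\dots,i+N-1$. Soft threshold its coordinates outside $A$ at $\delta_{i,N}=C\|f_i\|(i+N)z^{-N}\lambda$, and call the result $\tilde e_{i,N}$. Set
$$
f_{i+1}=\sum_{N=1}^i\tilde e_{i+1-N,N},\qquad u=\kappa_1^{-1}\sum_{i=1}^If_i.\tag{4}
$$
This is a thresholded Neumann series for $Q(b_A)^{-1}\gamma$. Terms of order $N$ enter with a delay of $N$ rounds. Hence $f_i$ depends only on blocks before the $i$th, and $O(\log n)$ blocks suffice.

**Step 4 (correction).** Let $\bar\psi$ be the average of $\psi_i(b)$ over the remaining $n_1$ observations. On the same observations, estimate (R3) at level $\log(r\log n)$. The entry of $\hat\theta$ corresponding to $\gamma$ is
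$$
\gamma^Tb-u^T\bar\psi+\sum_{N=2}^I\hat R^{(N)}.
$$

There are at most $4^N$ trees with $N$ nodes, and $I=O(\log n)$. For fixed $K$, the running time is therefore polynomial in $n$ and $p$.

### 3.4 Test statistic

Let $\hat V$ be the sample covariance of the vectors $\Gamma^T\psi_i(b)$ in Step 4. We reject $H_0$ when
$$T_W=n_1(\hat\theta-\theta_0)^T\hat V^{-1}(\hat\theta-\theta_0)$$
exceeds $x_r$, the $1-\alpha$ quantile of $\chi^2(r)$.

## 4. Theoretical Properties

### 4.1 Conditions

**(C1)** For every unit vector $v$, $E\exp\{(v^TX)^2/K^2\}\le2$ and $E(v^TX)^2\ge1/K$. Also $\|\Omega\|\le K$ and $\|\beta\|\le K$.

**(C2)** At most $w$ indices $j\notin\mathcal M$ satisfy $0<|\beta_j|<C_0\lambda$, and $m+w\le c_0n/\ell$. Here $C_0$ and $c_0$ depend only on $K$.

**(C3)** Either $r$ is bounded, or $r^{5/2}s\log^4n=o(n)$.

Under (2), with $\lambda\to0$, Condition (C2) holds with $w=0$ and (C3) is automatic. Condition (C1) replaces the distributional conditions in the supplement of JZLM and their $\ell_\infty$ bounds on the inverse Hessian. We do not compare the two sets of distributional conditions term by term: read literally at $\beta=0$, parts (b) and (c) of their first condition force $p$ to be bounded.

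### 4.2 Consistency

**Theorem 1.** *Under (C1) and $\ell\le cn$, with probability at least $1-e^{-8\ell}$,*
$$\|\tilde\beta-\beta\|\le C\lambda\sqrt s,\qquad \|\tilde\beta-\beta\|_1\le C\lambda s.$$

The corresponding bounds of JZLM have $(\log p/n)^{1/4}$ in place of $\lambda$.

**Theorem 2.** *Under (C1) and (C2), with probability at least $1-3e^{-6\ell}$,*
$$|\hat A\triangle A^*|\le2w,\qquad \|\beta_{\hat A^c}\|^2\le2a^2w.$$
*In particular, $\hat A=A^*$ on this event if $w=0$.*

### 4.3 Asymptotic linear form

**Theorem 3.** *Under (C1)–(C3), the columns of $\Gamma$ have norm at most $C$ with probability tending to one, and*
$$\hat\theta-\mathbf C\beta=-\Gamma^T\{\bar\psi-g(b)\}+{\rm Rem},\qquad \|{\rm Rem}\|=o_p(n^{-1/2})+O_p(r^{1/2}w\ell/n).$$
*For bounded $r$, it follows that $\|\hat\theta-\mathbf C\beta\|=O_p(n^{-1/2}+w\ell/n)$.*

### 4.4 Asymptotic distribution of the test statistic

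Let $\mathcal P_r(x)$ be the probability that a $\chi^2(r)$ variable with noncentrality $x$ exceeds $x_r$. Let $V=\Gamma^T\Sigma(b)\Gamma$. The following is our main result.

**Theorem 4.** *Assume (C1)–(C3) and $r^{1/2}w\ell=o(n^{1/2})$. With probability tending to one, the eigenvalues of $V$ lie in $[c,Cr]$. For every fixed $\alpha\in(0,1)$ and every sequence $\Delta$,*
$$\Pr(T_W>x_r)-E\,\mathcal P_r(n_1\Delta^TV^{-1}\Delta)\to0.$$
*In particular, the level tends to $\alpha$. If $w=0$, then*
$$\Pr(T_W>x_r)-\mathcal P_r(n\Delta^T\Psi^{-1}\Delta)\to0.$$

### 4.5 Optimality

**Theorem 5.** *Let $K$ exceed an absolute constant, let $\mathcal M=\{1\}$, and fix $\delta\in(0,1/2)$. There is $c_\delta>0$ with the following property. Suppose*
$$1\le w\le p^{1/2-\delta},\qquad 0<a_0\le c_\delta(\log p/n)^{1/2},\qquad wa_0^2\le1/4.$$
*For every $\Omega$ with $\|\Omega\|\le K$, there are two families of laws satisfying (C1), each law having exactly $w$ nonzero nuisance coefficients, all equal to $a_0$. On the first family $\beta_1=0$, and on the second $\beta_1=2wa_0^2$. As $p\to\infty$, the minimum power of any test on the second family is at most its maximum size on the first plus $o(1)$.*

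Consider testing $\beta_1=0$ with $p\ge n^{1+\delta}$. There are three consequences.

- **The condition $w\ell=o(n^{1/2})$ is necessary.** If it fails along a subsequence, apply Theorem 5 with $\min(w,\lceil n^{1/2}\rceil)$ weak coefficients and a smaller exponent $\delta$. Choose $a_0$ so that $\beta_1=c'n^{-1/2}$ for a small fixed $c'>0$. No test then has nontrivial worst-case power against this local alternative.
- **The signal threshold has the optimal order.** Taking $a_0\asymp\lambda$ and $w\ell\gg n^{1/2}$ shows that a minimum signal condition with a small constant does not permit root-$n$ testing.
- **The minimax separation rate is $n^{-1/2}+w\ell/n$** under (C1) and (C2), when $w\le p^{1/2-\delta}$. This follows from Theorems 3 and 5 and the usual parametric lower bound.

## 5. Conclusion and discussion

The weak coefficients alone decide whether root-$n$ chi-square testing is possible in model (1), throughout the range of model sizes up to order $n/\log p$. The results include the noise-free case $\Omega=0$.

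Several limits should be stated. The covariance $\Omega$ is known, and the tuning constants depend on $K$. The running time is a polynomial whose degree depends on $K$, and we make no claim about performance at moderate $n$. We treat a Wald statistic only. The variance $\Psi$ is that of the oracle corrected score, and need not be semiparametrically efficient. Finally, we have not shown that the rate in Theorem 3 is optimal when $w$ is of order $p^{1/2}$ or larger.

## Appendix A. Proofs of the theorems

We choose constants in the order $\epsilon_0$ (Lemma B.3), $J$, $C_*$, $c_*$. We then set $c_0=c_*/2$ and $C_0=\max\{C_*,K(2/c_*)^{1/2}\}$. By (C2), $w\le\bar s$ and
$$s\le m+w+K^2/(C_0\lambda)^2\le c_*n/\ell,$$
so $s\le\bar s$.

Every use of Lemma B.3 below has
$$|A|\le C'c_*n/\ell,\qquad 1\le t\le C'c_*n,\qquad \|b-\beta\|\le C'c_*^{1/2}+o(1),$$
with $C'$ free of $c_*$. Each block has at least $cn/I$ observations, and $I\le C\log(n/t)\le C\ell$. Thus $I(|A|+t+I)/n$ can be made arbitrarily small, and the requirement $\epsilon\le\epsilon_0$ of that lemma holds once $c_*$ is small. For a term computed on blocks $i,\dots,i+N-1$, we also have
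$$
\nu\ge\frac{cn}{(i+N)^2},\qquad \epsilon\le C(i+N)\Big[\|b-\beta\|+\Big(\frac{|A|+t}n\Big)^{1/4}\Big].\tag{A.1}
$$
The lemmas are always applied conditionally on data outside the blocks in use.

### A.1 Proof of Theorem 1

In a geometric iteration, $\rho\delta_{i-1}=\rho^{1/2}\delta_i$ and $\delta_0\ge c$. So for $x\ge1$ and $y\ge0$, induction gives
$$
E_0\le C,\quad E_i\le\rho E_{i-1}+x\delta_i+y\quad\Longrightarrow\quad E_i\le C(x\delta_i+y).\tag{A.2}
$$
By Lemma B.2(a), $\|\hat F(x_{i-1})-F(x_{i-1})\|_\infty\le\delta_i$ for all $i$, except with probability $npe^{-10\ell}\le e^{-8\ell}$.

Let $e=F(x_{i-1})-\beta$, so that $\|e\|\le\rho\|x_{i-1}-\beta\|$. After thresholding, the error in coordinate $j$ is at most $|e_j|+3\delta_i$ on the support of $\beta$, and at most $(|e_j|-\delta_i)_+$ off it. The projection neither increases the error nor enlarges the support. Hence
$$\|x_i-\beta\|\le\rho\|x_{i-1}-\beta\|+3\delta_i\sqrt s,$$
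and (A.2) gives the $\ell_2$ bound. At most $\|e\|^2/\delta_i^2\le Cs$ coordinates off the support survive, which gives the $\ell_1$ bound. ∎

### A.2 Proof of Theorem 2

Call $A\supset\mathcal M$ *$q$-good* if $|A\triangle A^*|\le q$ and $\|\beta_{A^c}\|^2\le a^2q$.

*Thresholding.* For an integer $q\ge1$, we claim that
$$
\|x-\beta\|_{(q)}\le a\sqrt q/4\quad\Longrightarrow\quad\mathcal T(x)\text{ is }(q/4+w)\text{-good}.\tag{A.3}
$$
Remove from $\mathcal T(x)\triangle A^*$ the at most $w$ indices with $0<|\beta_j|<a$, and call the rest $B$. Every $j\in B$ has $|x_j-\beta_j|\ge\max(a,|\beta_j|)/2$. This rules out $|B|\ge q$, and then gives $|B|\le q/4$ and $\|\beta_B\|^2\le a^2q/4$. So (A.3) holds. By Theorem 1, it applies to $\tilde\beta$ with $q=\bar s$ when $C_*$ is large.

*A uniform event.* Condition on $\tilde\beta$ and fix $q\le2\bar s$. Consider all $A\supset\mathcal M$ with $|A\triangle A^*|\le(J+1)q$ and $\|\beta_{A^c}\|\le a\sqrt q$. There are at most $e^{2(J+1)q\ell}$ of them, and each satisfies $\|\tilde\beta_A-\beta\|\le\|\tilde\beta-\beta\|+a\sqrt q$.

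Sum Lemma B.3(a) over $N$ using (A.1), and note that the omitted terms total at most $Cz^{-I}\le Ct/n$. In any fixed direction, the error of $\hat F(A)$ is then at most $C(t/n)^{1/2}$, except with probability $e^{-10t}$, where $t=(J+1)q\ell$. The $q$-sparse unit vectors have $1/2$-nets, one for each support, of total size at most $(5p)^q$. A union bound shows that, except with probability $2e^{-6\ell}$, all these $q$ and $A$ satisfy
$$
\|\hat F(A)-F(b_A)\|_{(q)}\le\eta\sqrt q,\qquad\eta=C(J+1)^{1/2}\lambda.\tag{A.4}
$$

*One stage.* Suppose a stage starts from a $q$-good set. All sets formed in its $J$ forward steps are covered by (A.4). Let $\mathcal E(A)=L(b_A)-L(\beta)$. Strong convexity and $L(b_A)\le L(\beta_A)$ give
$$
\kappa_0\|b_A-\beta\|^2\le2\mathcal E(A)\le\kappa_1\|\beta_{A^c}\|^2.\tag{A.5}
$$
Write $g=g(b_A)$, which vanishes on $A$, and let $D=A^*\setminus A$, so $|D|\le q$. Since $\beta-b_A$ is supported on $A\cup D$, strong convexity gives $\mathcal E(A)\le\|g_D\|^2/(2\kappa_0)$.

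Outside $A$ we have $F(b_A)=-g/\kappa_1$. By (A.4), the added set $B$ therefore satisfies $\|g_B\|\ge\|g_D\|-2\kappa_1\eta\sqrt q$. Comparing $b_{A\cup B}$ with $b_A-g_B/\kappa_1$,
$$
\mathcal E(A\cup B)\le\mathcal E(A)-\frac{\|g_B\|^2}{2\kappa_1}\le\rho_1\mathcal E(A)+2\kappa_1\eta^2q.
$$
After $J$ steps, $\|b_A-\beta\|^2\le C(\rho_1^Ja^2+\eta^2)q$. Choose $J$, and then $C_*$, so that this is at most $a^2q/64$ and $\eta\le a/8$. Since $P_AF(b_A)=b_A$, (A.3) applies to $P_A\hat F(A)$. The stage thus returns a $(q/4+w)$-good set.

The successive values of $q$ never exceed $2\bar s$. For $w\ge1$, the last is at most $2+4w/3$, so the output is $2w$-good. For $w=0$, the last is $1$, so $|\hat A\triangle A^*|\le1/4$ and $\hat A=A^*$. ∎

### A.3 Proof of Theorem 3

If $w\ge1$, condition on Step 1, with $A=\hat A$ as in Theorem 2. If $w=0$, analyze Steps 2–4 with the deterministic set $A=A^*$; the result equals the actual statistic on the event $\hat A=A^*$. Put
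$$h=\beta-b_A,\qquad \epsilon_n=\{(s+\log n)/n_0+w\lambda^2\}^{1/4}.$$
By Theorem 2 and (A.5), $\|h\|\le C\lambda\sqrt w$ and $\|h_{A^c}\|_1=\|\beta_{A^c}\|_1\le C\lambda w$. The bounds below hold for all rows simultaneously, with probability tending to one.

*Refit.* By Lemma B.2(b), the iterates of Step 2 satisfy $\|x_i-\beta\|\le\rho\|x_{i-1}-\beta\|+\delta_i+\|\beta_{A^c}\|$. By (A.2),
$$\|b-\beta\|\le C\{(t_0/n_0)^{1/2}+\lambda\sqrt w\}\le C\epsilon_n.$$

*Directions.* Let $d=\gamma-Q(b_A)u$. We claim that
$$
\|u\|\le C,\qquad\|P_A\{\gamma-Q(b)u\}\|\le C\epsilon_n,\qquad|d^Th|\le Cw\lambda^2.\tag{A.6}
$$
If $w=0$, then $h=0$. The map in Step 3 is a $\rho$-contraction whose fixed point solves $P_AQ(b)x=\gamma$ in $\mathbb R^A$ and has norm at most $1/\kappa_0$. So (A.6) follows from Lemma B.2(b) and (A.2).

Now let $w\ge1$. Let $e_{i,N}$ be the order $N$ term of (R2) for $f=f_i$, and let $\hat e_{i,N}$ be its estimate before thresholding. The vector $f_i$ is independent of the blocks used for $\hat e_{i,N}$. Apply Lemma B.3(a) to the coordinate directions and to $h_A$. At level $\ell$, a union bound gives
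$$
\|\hat e_{i,N}-e_{i,N}\|_\infty\le\delta_{i,N},\qquad|h_A^T(\hat e_{i,N}-e_{i,N})|\le\delta_{i,N}\|h\|.
$$
Hence each coordinate of $\tilde e_{i,N}$ outside $A$ is within $2\delta_{i,N}$ of that of $e_{i,N}$, and is no larger in magnitude. Since $\|e_{i,1}\|\le\rho\|f_i\|$, Lemma B.3(b) yields
$$
\|f_{i+1}\|\le(\rho+\epsilon_0)\|f_i\|+C\epsilon_0\sum_{N=2}^iz^{-2N}\|f_{i+1-N}\|.
$$
As $z\rho<1$, induction gives $\|f_i\|\le z^{1-i}$ when $\epsilon_0$ is small. Thus $\|u\|\le C$ and $\sum_{i,N}\delta_{i,N}\le C\lambda$.

From (4) and $Q(b_A)f_i/\kappa_1=f_i-\sum_Ne_{i,N}$, we obtain
$$
d=\sum_{i+N\le I}(e_{i,N}-\tilde e_{i,N})+\sum_{i\le I<i+N}e_{i,N}.
$$
The second sum has norm at most $Cz^{-I}\le C\lambda^2$. Therefore
$$|d^Th|\le C\lambda(\|h\|+\|h_{A^c}\|_1)\le Cw\lambda^2.$$
Lemma B.3(b) and (A.1) also give
$$\|d_A\|\le C\epsilon_n\sum_{i,N}(i+N)z^{-i-2N}+C\lambda^2\le C\epsilon_n.$$
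Since $\|Q(b)-Q(b_A)\|\le C\epsilon_n$, this proves (A.6).

*Correction.* Let $t=\log(r\log n)$. For (R3), $R^{(1)}=-u^Tg(b)$. By the sharper form of Lemma B.3(a), (A.1) and (A.6), the entry of $\hat\theta$ corresponding to $\gamma$ equals
$$
\gamma^Tb_A-u^Tg(b_A)-u^T\{\bar\psi-g(b)\}+O\{\epsilon_n(t/n)^{1/2}\}.
$$
The total failure probability is at most $re^{-10t}\to0$. Since $0=g(\beta)=g(b_A)+Q(b_A)h+O(\|h\|^2)$,
$$\gamma^T(b_A-\beta)-u^Tg(b_A)=-d^Th+O(\|h\|^2)=O(w\lambda^2).$$
Thus $\|{\rm Rem}\|\le Cr^{1/2}\{\epsilon_n(t/n)^{1/2}+w\lambda^2\}$.

Condition (C3), together with $r\le s\le n/\log n$, gives
$$
r^2t^2(s+\log n)/n_0\to0,\qquad r^3t^4=o(n).\tag{A.7}
$$
Young's inequality gives $(w\lambda^2)^{1/4}(t/n)^{1/2}\le w\lambda^2+(t/n)^{2/3}$. These facts yield the stated remainder. The final assertion follows from Chebyshev's inequality. ∎

### A.4 Proof of Theorem 4

By (A.7) and the assumption on $w$, $r\epsilon_n^2\to0$. So (A.6) gives $\|\mathbf C^T-P_AQ(b)\Gamma\|\to0$ in probability. Since $\mathbf C^T$ is an isometry, the singular values of $\Gamma$ lie in $[c,Cr^{1/2}]$. Lemma B.1 then gives the bounds on $V$.

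Condition on Steps 1–3, with the convention of A.3 when $w=0$. The vectors $\xi_i=-V^{-1/2}\Gamma^T\{\psi_i(b)-g(b)\}$ are independent, centered and isotropic. By Lemma B.1, $E(v^T\xi_i)^4\le C$ for unit $v$. Hence $E\|\xi_i\|^4\le Cr^2$ and $\|V^{-1/2}\hat VV^{-1/2}-{\rm Id}\|=O_p(rn^{-1/2})$. With $\mu=n_1^{1/2}V^{-1/2}\Delta$, Theorem 3 gives
$$
T_W^{1/2}=\{1+O_p(rn^{-1/2})\}\Big\{\Big\|n_1^{-1/2}\sum_i\xi_i+\mu\Big\|+o_p(1)\Big\}.
$$
Now $x_r\asymp r$ and $r^3=o(n)$. Up to events of vanishing probability, the rejection event therefore lies between the two events
$$\Big\{\Big\|n_1^{-1/2}\sum_i\xi_i+\mu\Big\|>x_r^{1/2}\pm\eta_n\Big\}$$
for some $\eta_n\to0$.

By Bentkus (2003), replacing the normalized sum by $G\sim N(0,{\rm Id})$ changes the probability of any convex set by at most $400r^{1/4}E\|\xi_1\|^3n_1^{-1/2}$. This is $O(r^{7/4}n^{-1/2})=o(1)$ by (C3).

The shift by $\eta_n$ changes the Gaussian probability by $O(\eta_n)$, uniformly in $\mu$. For $r\ge3$, this is because $\|G+\mu\|^2$ has an independent $\chi^2(r-1)$ summand, and hence density at most $Cr^{-1/2}$. For $r\le2$, the shell has volume $O(\eta_n)$. This proves the first limit.

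If $w=0$, the columns of $\Gamma$ lie in $\mathbb R^{A^*}$. Then (A.6) and Lemma B.1 give $\|\Gamma-Q_*^{-1}\mathbf C^T\|\to0$ and $\|V-\Psi\|\to0$ in probability. Also $n_1/n\to1$. The two noncentralities thus agree up to a factor $1+o_p(1)$, and such a factor changes $\mathcal P_r$ by $o_p(1)$. For bounded $r$ this follows from continuity and $\mathcal P_r(\infty)=1$. For $r\to\infty$ it follows from the uniform approximation $\mathcal P_r(x)=\Phi\{x/(2r)^{1/2}+\Phi^{-1}(\alpha)\}+o(1)$. ∎

### A.5 Proof of Theorem 5

Adding independent noise cannot help a test, so we may suppose $X$ is observed. Put $\sigma^2=wa_0^2\le1/4$. For $B\subset\{2,\dots,p\}$ of size $w$, let $v_B=w^{-1/2}1_B$. Take independently a random sign $X_1$, a vector $G\sim N(0,{\rm Id}_{p-1})$, and a standard normal $\zeta_0$ conditioned on $|\zeta_0|\le1/\sigma$. Define $P_B^\pm$ by
$$
X_{-1}=(\zeta_0\pm\sigma X_1)v_B+({\rm Id}-v_Bv_B^T)G,\qquad\beta_{-1}=\sigma v_B,\qquad\beta_1=\sigma^2\mp\sigma^2.
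$$
The design is a well-conditioned linear image of independent symmetric sub-Gaussian variables, so (C1) holds. For both signs, $\beta^TX=\sigma\zeta_0+\sigma^2X_1$. Hence $(X_1,Y)$ has the same law under every $P_B^\pm$.

Let $P_*$ give $(X_1,Y)$ this law, with $X_{-1}$ an independent standard normal vector. Fix a sign. The likelihood ratio $\Lambda_B=dP_B^\pm/dP_*$ is one fixed function of $(X_1,Y,v_B^TX_{-1})$, namely
$$
\Lambda_B=\frac{1\{|\zeta_0|\le1/\sigma\}}{\pi_\sigma}\,e^{\pm\sigma X_1\zeta_0+\sigma^2/2}\,\frac{p(Y\mid X_1,\zeta_0)}{p(Y\mid X_1)}.
$$
Here $\zeta_0=v_B^TX_{-1}\mp\sigma X_1$, and $\pi_\sigma\ge1-\sigma^2$ is the normalizing constant.

By Jensen's inequality, $p(y\mid x_1)\ge\exp(y\sigma^2x_1-e^{\sigma^2x_1}Ee^{\sigma\zeta_0})/y!$. Therefore
$$
\sum_y\frac{p(y\mid x_1,\zeta_0)^2}{p(y\mid x_1)}\le\exp\big[e^{\sigma^2x_1}\{(e^{\sigma\zeta_0}-1)^2+Ee^{\sigma\zeta_0}-1\}\big]\le1+C\sigma^2(1+\zeta_0^2),
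$$
where we used $|\sigma\zeta_0|\le1$. Averaging over $X_1$ and then $\zeta_0$ gives $E_*\Lambda_B^2\le1+C\sigma^2$.

Expand $\Lambda_B$ in Hermite polynomials of $v_B^TX_{-1}$, conditionally on $(X_1,Y)$. The constant term is $1$. Thus $E_*\Lambda_B\Lambda_{B'}=\sum_j\alpha_j(v_B^Tv_{B'})^j$, with $\alpha_j\ge0$, $\alpha_0=1$ and $\sum_j\alpha_j\le1+C\sigma^2$. It follows that
$$E_*\Lambda_B\Lambda_{B'}\le1+Ca_0^2|B\cap B'|.$$

Draw $B$ and $B'$ uniformly and independently, and choose $c_\delta$ so that $Cna_0^2\le\delta\log p$. The moment generating function of the hypergeometric variable $|B\cap B'|$ is bounded by the binomial one (Hoeffding, 1963, Theorem 4). The mixture likelihood ratio for $n$ observations therefore has second moment at most
$$
E\,p^{\delta|B\cap B'|}\le\Big(1+\frac{wp^\delta}{p-1}\Big)^w\le\exp(2p^{-\delta})\to1.
$$
Both mixtures approach $P_*^{\otimes n}$ in total variation, which proves the theorem. ∎

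## Appendix B. Supporting lemmas

**Lemma B.1.** *Assume (C1). For $\|b\|\le K+2$, the eigenvalues of $Q(b)$ and $\Sigma(b)$ lie in a fixed interval $[\kappa_0,\kappa_1]\subset(0,\infty)$ with $\kappa_0<\kappa_1$, and both matrices are $C$-Lipschitz in $b$. Also $E|v^T\psi(b)|^4\le C$ for unit $v$. Every multiplier of Section 3.2 satisfies $E|\omega|^4\le C$, uniformly in $j$. Consequently $\|R_j\|\le C$ in (R1)–(R3), for bounded $f,\gamma,u$.*

*Proof.* For unit $v$, $\|v^TZ\|_{L^q}\le C\sqrt q$. The variables $Y$, $e^{b^TX}$ and $|e^{b^TZ}|=e^{b^TW}$ have bounded moments of each fixed order. Hölder's inequality gives the upper bounds and, applied to derivatives in $b$, the Lipschitz bounds. For $j\ge1$ it gives $\|\omega\|_{L^4}\le j(C\sqrt j)^j/j!$, which is bounded in $j$.

For the lower bounds, the Cauchy–Schwarz inequality gives $K^{-2}\le\{v^TQ(b)v\}\{v^TQ(-b)v\}$. Conditioning on $(X,U)$ gives
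$$v^T\Sigma(b)v\ge E\{e^{\beta^TX}(v^TW)^2\}\ge v^TQ(\beta)v.\qquad∎$$

**Lemma B.2.** *Let $E|\omega|^4\le C$, $\mu={\rm Re}\,E(\omega Z)$ and $1\le t\le\nu$. The estimate (3) has the following properties.*

*(a) For each unit $v$, $|v^T(\hat\mu-\mu)|\le C(t/\nu)^{1/2}$, except with probability $e^{-10t}$.*

*(b) If $|A|\le t$, then $\|P_A(\hat\mu-\mu)\|\le C(t/\nu)^{1/2}$, except with probability $e^{-8t}$.*

*(c) If $|A|+t\le\nu$, then $\|P_A(\hat\mu-\mu)\|\le C\{(|A|+t)/\nu\}^{1/4}$, except with probability $3e^{-10t}$.*

*Proof.* Let $\tau=(\nu/t)^{1/4}$. The bias in direction $v$ is at most $\tau^{-2}E(|\omega|^3|v^TZ|)\le C(t/\nu)^{1/2}$. For $q\ge2$, the $q$th absolute moment of a summand is at most
$$\tau^{q-2}E(|\omega|^2|v^TZ|^q)\le C^qq!\,\tau^{q-2}.$$
Bernstein's inequality bounds the deviation by $C\{(t/\nu)^{1/2}+\tau t/\nu\}$, which proves (a). A $1/2$-net of size $5^{|A|}$ gives (b).

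For (c), let $\hat\mu'$ be the estimate at level $|A|+t$, with truncation point $\tau'=\{\nu/(|A|+t)\}^{1/4}$. The net argument gives $\|P_A(\hat\mu'-\mu)\|\le C/\tau'^2$, except with probability $e^{-10t}$. Put $\omega'=\omega1\{\tau'<|\omega|\le\tau\}$. By the Cauchy–Schwarz inequality,
$$
\|P_A(\hat\mu-\hat\mu')\|^2\le\Big(\nu^{-1}\sum_i|\omega_i'|^2\Big)\sup_{v\in\mathbb R^A,\,\|v\|=1}\nu^{-1}\sum_i|v^TZ_i|^2.
$$
Since $|A|\le\nu$, Bernstein's inequality and a net bound the supremum by $C$, except with probability $e^{-10\nu}$. The variables $|\omega_i'|^2$ are at most $\tau^2$ and have mean at most $C/\tau'^2$. Their average is therefore at most $C(\tau'^{-2}+\tau^2t/\nu)\le C/\tau'^2$, except with probability $e^{-10t}$. ∎

**Lemma B.3.** *There are $\epsilon_0\in(0,1)$ and $C_1\ge1$ with the following property. Let $b\in\mathbb R^A$ satisfy $\|b\|\le K$ and $\|b-\beta\|\le\epsilon_0$. Let $\|f\|=\|\gamma\|=1$ and $\|u\|\le C$. Then $b_A$ exists, $\|b_A-\beta\|\le1$, the sums in (R1)–(R3) are as stated, and*
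$$\|R^{(1)}\|\le C,\qquad\|R^{(N)}\|\le C\|b-\beta\|z^{-2N}\quad(N\ge2).$$
*Suppose further that $t\ge1$, that each of the $N$ blocks has at least $\nu$ observations, and that*
$$\epsilon:=\|b-\beta\|+C_1\{(|A|+t+N)/\nu\}^{1/4}\le\epsilon_0.$$
*For each fixed unit $v$ (with $v=1$ in (R3)), the following hold except with probability $e^{-10t-N}$.*

*(a) $|v^T(\hat R^{(N)}-R^{(N)})|\le Cz^{-N}(t/\nu)^{1/2}$. For (R3) and $N\ge2$, this bound can be multiplied by $\epsilon+\|P_A\{\gamma-Q(b)u\}\|$.*

*(b) For (R2), $\|P_A(\hat R^{(1)}-R^{(1)})\|\le\epsilon$, and $\|P_A\hat R^{(N)}\|+\|R^{(N)}\|\le C\epsilon z^{-2N}$ for $N\ge2$.*

*Proof. Weights.* We have $\|F_0\|\le\epsilon$, $\|F_1\|\le\rho$ and $\|F_j\|\le C$. Give a node with $j$ children the weight $\phi_j$, where $\phi_0=2\epsilon$, $\phi_1=\rho_1$, and $\phi_j=\bar\phi$ is a large constant for $j\ge2$. For small $\epsilon_0$, $\phi_j\ge\|F_j\|+\epsilon$. Let $\pi(T)$ be the product of all node weights, and let $\pi^\circ(T)$ be the product omitting the root.

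Put $y_N=\sum_{|T|\le N}z^{2|T|}\pi(T)$. While $y_N<1$,
$$y_{N+1}\le z^2\{2\epsilon+\rho_1y_N+\bar\phi\,y_N^2/(1-y_N)\}.$$
Recall that $z^2\rho_1<1$. For small $\epsilon_0$, induction gives $y_N\le y:=4z^2\epsilon/(1-z^2\rho_1)\le1/2$ for all $N$. Consequently,
$$
\sum\{\pi^\circ(T):|T|=N,\ \text{the root has }j\text{ children}\}\le z^{2-2N}y^j.\tag{B.1}
$$

*Population terms.* Use the same weights with $\epsilon=\|b-\beta\|$. Then $\|h_T\|\le\pi(T)$, so $h_\infty=\sum_Th_T$ converges absolutely and has norm at most $y$. By multilinearity,
$$h_\infty=P_A\sum_jF_j[h_\infty,\dots,h_\infty]=P_A\{F(b+h_\infty)-b\}.$$
Thus $P_Ag(b+h_\infty)=0$, and $b_A=b+h_\infty$ by strict convexity. Similarly, $\sum_TR_T=\sum_jR_j[h_\infty,\dots,h_\infty]$, which is the Taylor series of the stated target. The bounds on $R^{(N)}$ follow from (B.1), because $j\ge1$ when $N\ge2$.

*Sizes of estimated terms.* Fix $T$ with $N$ nodes. At a node $o$, let $\xi_o$ be the estimated map minus the population map, both evaluated at the estimated children. Let $\varpi_o$ be the product of the norms of those children.

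Lemma B.2(c), applied given the other blocks, gives $\|P_A\xi_o\|\le\epsilon\varpi_o$ when $C_1$ is large. We use this at all non-root nodes, and at the root in (R2). By induction from the leaves, $\|\hat h_{T'}\|\le\pi(T')$ for the subtree $T'$ at every non-root node. Together with (B.1), this proves (b).

*Directional errors.* Replace the estimated arguments of each map by population arguments, one at a time, and descend the tree. This gives the exact identity
$$v^T(\hat R_T-R_T)=\sum_ov_o^T\xi_o.$$
The vector $v_o$ is built from $v$, the population maps at the ancestors of $o$, and the values on subtrees branching off the path to $o$. Neither $v_o$ nor the children of $o$ depend on the block assigned to $o$. Lemma B.2(a) therefore gives
$$|v_o^T\xi_o|\le C\|v_o\|\varpi_o\{(t+N)/\nu\}^{1/2}.$$

Suppose the root has $j$ children, and let $\varrho_j$ be the norm of $v^TR_j$ on arguments in $\mathbb R^A$. At the root, $\|v_o\|\varpi_o\le\pi^\circ(T)$. At any other node, $\|v_o\|\varpi_o\le\varrho_j\pi^\circ(T)/\epsilon$, since only the weight of $o$ is omitted from $\pi^\circ(T)$ and every weight is at least $\epsilon$.

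For $N=1$, this is already (a). For $N\ge2$, summing with (B.1) bounds the error by
$$
CNz^{-2N}\Big(\frac{t+N}\nu\Big)^{1/2}\sum_{j\ge1}\Big(1+\frac{\varrho_j}\epsilon\Big)y^j\le Cz^{-N}(t/\nu)^{1/2}(\epsilon+\varrho_1).
$$
In all cases $\varrho_1\le C$, and in (R3) $\varrho_1=\|P_A\{\gamma-Q(b)u\}\|$. This proves (a). The total failure probability is at most $4^N\cdot4Ne^{-10(t+N)}\le e^{-10t-N}$. ∎
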